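\documentclass[10pt,conference]{IEEEtran}
\usepackage{amssymb,amsmath,amsfonts,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ent}{\mathsf{H}}
\begin{document}

\title{The Convergence Threshold of Loop Calculus for $q$-ary Alphabet}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The loop tower of Chernyak and Chertkov \cite{CC07} writes the partition function of a $q$-ary graphical model as a Belief Propagation (BP) term plus loop corrections, with no estimate of their size. We determine when the corrections to the free energy converge. The control parameter is the largest $\chi^2$-divergence between a vertex belief and the product of its edge beliefs. On simple graphs of maximum degree $\Delta$ the threshold is $(1-o(1))/(\Delta-1)$ as either the girth or the degree grows, uniformly in the alphabet. Below the threshold the truncation error is exponentially small. Above $1/(\Delta-1)$ the series can diverge and approximating the partition function is NP-hard, even for positive binary models. When parallel edges are allowed we find the threshold exactly for every $\Delta\ge3$.
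\end{abstract}

The plan of the paper is the following. Section \ref{sec:gauge} recalls the gauge form of the loop calculus, states the results, compares them with earlier criteria, and reduces the main one to two bounds on sums over connected loops. Section \ref{sec:any} treats arbitrary graphs by an induction that works in every gauge. On simple graphs the absence of loose ends in a BP gauge raises the threshold, by a factor that tends to $e$ as the degree grows. The two bounds that express this gain are proved in Section \ref{sec:girth} for large girth and in Section \ref{sec:degree} for large degree. Section \ref{sec:beyond} constructs models beyond the threshold. Section \ref{sec:free} gives the consequences for the Bethe free energy and for computation.

We work with a Forney-style model on a finite graph $C_0=({\cal V},{\cal E})$ without self-loops. Every vertex has at most $\Delta\ge3$ neighbors and every cycle has length at least $g$. Thus $g=2$ permits parallel edges, while $g\ge3$ means that the graph is simple. Edge variables take values in $\{0,\dots,q-1\}$, and ${\bm\sigma}_a$ collects the variables at the vertex $a$. The partition function is
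\begin{equation}
Z=\sum_{\bm\sigma}\prod_a f_a({\bm\sigma}_a).
\end{equation}
The factors may be complex. We call the model positive if they are all strictly positive.

\section{Gauge Formulation of the Convergence Problem}
\label{sec:gauge}

A gauge transformation inserts a matrix and its inverse on each edge and absorbs them into the two adjacent factors. Divide each transformed factor by its ground entry, the one at ${\bm\sigma}_a={\bm 0}$, which is assumed nonzero. With $Z_0$ the product of these entries, we get
\begin{equation}
Z=Z_0\sum_{\bm\sigma}\prod_a t_a({\bm\sigma}_a),\qquad t_a({\bm 0})=1.
\label{Zt}
\end{equation}
The gauge is a BP gauge if $t_a({\bm\sigma}_a)=0$ whenever exactly one edge at $a$ is excited, that is, carries a nonzero value \cite{CC07}. We define the \emph{strength} of a vertex and of the model by
\begin{equation}
\chi_a=\sum_{{\bm\sigma}_a\ne{\bm 0}}|t_a({\bm\sigma}_a)|^2,\qquad \chi=\max_a\chi_a .
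\end{equation}

For a positive model the strength can be read off the beliefs $b_a,b_e$ of a BP fixed point. Put $T_a=b_a/\prod_{e\ni a}b_e$. Then $Z=Z_0\,\E\prod_aT_a$, where $Z_0$ is the Bethe partition function and the edge variables are independent with laws $b_e$. On each edge take a real orthonormal basis of $L^2(b_e)$ that starts with the constant $1$. The coefficients of $T_a$ in the product basis are the $t_a$ of a BP gauge, and Parseval's identity gives
\begin{equation}
\chi_a=\E(T_a-1)^2=\chi^2\Big(b_a\,\Big\|\,\prod_{e\ni a}b_e\Big).
\label{chi2}
\end{equation}
For positive models we always use this gauge.

A generalized loop $C$ is a nonempty subgraph with all degrees at least two. We write $|C|$ for its number of vertices and $C_a$ for its set of edges at $a$. Let $r(C)$ be the part of the sum in Eq.~(\ref{Zt}) in which exactly the edges of $C$ are excited. In a BP gauge no other excited terms survive \cite{CC06,CC07,Mori}, and $Z_0r(C)$ is the total of the tower of \cite{CC07} built over $C$. Put
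\begin{equation}
\Xi(z)=1+\sum_C r(C)z^{|C|},\qquad \ln\Xi(z)=\sum_{k\ge g}c_kz^k .
\label{Xi}
\end{equation}
Then $Z=Z_0\,\Xi(1)$, and $\sum_kc_k$ is the loop series for $\ln(Z/Z_0)$.

Let $\chi_*(\Delta,g)$ be the infimum of the strengths of models in a BP gauge, over all finite alphabets, for which $\Xi(1)=0$. Multiplying all excited entries by $z$ turns $\Xi(1)$ into $\Xi(z)$ and $\chi$ into $|z|^2\chi$. Therefore
\begin{equation}
\Xi(z)\ne0\quad\mbox{whenever}\quad |z|^2\chi<\chi_*(\Delta,g).
\label{disc}
\end{equation}
So $\sum c_k$ converges for every model of strength below $\chi_*$, and at each larger strength it diverges for some model.

\begin{theorem}
\label{th:main}
Let $p=(\Delta-1)^{\Delta-1}/\Delta^\Delta$.

(a) $\chi_*(\Delta,2)=p/(1-p)$. Moreover, $\chi\le p/(1-p)$ implies $Z\neq0$ in any gauge, BP or not.

(b) For every $g\ge3$, $\;p/(1-p)\le\chi_*(\Delta,g)<1/(\Delta-1)$.

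(c) As $\max(\Delta,g)\to\infty$ with $g\ge3$,
\[
(\Delta-1)\,\chi_*(\Delta,g)\longrightarrow1 .
\]
\end{theorem}

The constant in (c) cannot be improved by assuming positivity, or, unless P${}={}$NP, by using another algorithm.

\begin{theorem}
\label{th:hard}
Fix $\Delta\ge3$, $g\ge3$ and $\chi_0>1/(\Delta-1)$. Consider positive binary models, given together with a BP fixed point of strength at most $\chi_0$. The series $\sum c_k$ diverges for some of these models, and approximating $Z$ within a factor of two is NP-hard on this class.
\end{theorem}

Truncation of the $q$-ary series was proposed in \cite{CC07} as a direction for further work. Macris and Vuffray \cite{MV} controlled the loop series at high temperature by a polymer expansion. Midha and Zhang \cite{MZ} proved convergence provided that $|r(C)|$ decays by a suitable factor $\Delta^{-\Theta(1)}$ per edge. This hypothesis was verified for a class of quantum networks in \cite{Midha}, where sharp transitions are left open; see also the survey \cite{Tindall}. In \cite{Midha}, and in Cheng's treatment of networks near a product tensor \cite{Cheng}, each term is bounded separately by a product of Frobenius norms. There can be about $(e\Delta)^n$ connected sets of size $n$ through a vertex, so this method stops at $\chi$ of order $\Delta^{-2}$. The entrywise zero-free region of Regts \cite{Regts} also lies within $\chi=O(\Delta^{-2})$, whereas $p>1/(e\Delta)$. Barvinok's criterion \cite{Bar24} bounds Lipschitz constants of $\ln f_a$ and is of a different kind. The number $p$ is Shearer's threshold for the Lov\'asz local lemma \cite{Shearer,SS}.

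To prove (c) we sum over loops before estimating. For a nonempty set $P$ of edges at $a$, let $\chi\mu_a(P)$ be the sum of $|t_a({\bm\sigma}_a)|^2$ over the ${\bm\sigma}_a$ with excited set $P$. Then $\sum_P\mu_a(P)\le1$. Contract the vertices of $C$ one at a time and use $\|XY\|_F\le\|X\|_F\|Y\|_F$. This gives the standard bound \cite{Finner}
\[
|r(C)|\le\chi^{|C|/2}\prod_{a\in C}\mu_a(C_a)^{1/2}.
\]
Fix a vertex $o$ and define
\begin{equation}
W_n=\sum_{\substack{C\ni o\ \text{connected}\\ |C|=n}}\ \prod_{a\in C}\mu_a(C_a)^{1/2}.
\label{Wn}
\end{equation}
Sections \ref{sec:girth} and \ref{sec:degree} show that for every $\eta>0$, on simple graphs,
\begin{align}
W_n&\le e^{\eta n}(\Delta-1)^{n/2}&&\mbox{if }g\ge g_0(\Delta,\eta),\label{WA}\\
W_n&\le 4e^{\eta n}\Delta^{(n-1)/2}&&\mbox{if }\Delta\ge\Delta_0(\eta).\label{WB}
\end{align}

Assume these bounds and let $(\Delta-1)\chi\le e^{-8\eta}$. Since $W_n=0$ for $n<g$, they imply
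\[
\sum_{C\ni o\ \text{connected}}|r(C)|e^{\eta|C|}\le1-e^{-\eta}
\]
for all but finitely many pairs $(\Delta,g)$ with $g\ge3$. We now use the usual polymer induction, cf.\ \cite{KP}. Let $\Xi_S$ be $\Xi(1)$ with only the loops inside $S\subset{\cal V}$ retained. The weight $r$ is multiplicative over components, so for $o\in S$
\[
\Xi_S=\Xi_{S\setminus o}+\sum_{o\in C\subset S,\ C\ \text{connected}}r(C)\,\Xi_{S\setminus C}.
\]
Induction on $|S|$ gives $|\Xi_{S\setminus C}|\le e^{\eta|C|}|\Xi_{S\setminus o}|$ and hence $|\Xi_S|\ge e^{-\eta}|\Xi_{S\setminus o}|>0$. Thus $(\Delta-1)\chi_*\ge e^{-8\eta}$ for all those pairs. Together with (b), this proves (c).

\section{Arbitrary Graphs and Gauges}
\label{sec:any}

Here we prove part (a), which contains the lower bound in (b). Suppose that all strengths are at most $\chi=p/(1-p)$. The BP condition will not be used, so we merge parallel edges into single edges with larger alphabets. Put $\lambda^2=\Delta/(\Delta-1)$, $A=\lambda^{\Delta-1}$ and $B=\sqrt{A^2-1}$. From $\chi A^2=(1+\chi)/\Delta$ we obtain
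\begin{equation}
\chi B^2<\chi(\lambda^{2\Delta}-1)<1,\qquad 1+\frac{\chi A^2}{1-\chi B^2}=\lambda^2 .
\label{ids}
\end{equation}

Let $S\subset{\cal V}$, let $\tau$ assign values to the edges leaving $S$, and let $\tau_a$ be its part at $a\in S$. Denote by $Z_S(\tau)$ the sum of $\prod_{a\in S}t_a$ over the variables inside $S$. Let $n^S_a(\tau_a)$ be the Euclidean norm of the entries of $t_a$ that agree with $\tau_a$, and let $x_a^S=(n_a^S(0)^2-1)^{1/2}\le\sqrt\chi$. Define
\[
w_a^S(0)=1,\qquad w_a^S(\tau_a)=\frac{A\,n_a^S(\tau_a)}{1-Bx_a^S}\quad(\tau_a\ne0).
\]
We show by induction on $|S|$ that $Z_S(0)\ne0$ and
\begin{equation}
|Z_S(\tau)|\le|Z_S(0)|\prod_{a\in S}w_a^S(\tau_a).
\label{ind}
\end{equation}
The empty set is trivial, and $S={\cal V}$ gives $Z\ne0$.

Let $v\in S$ have $j$ neighbors in $S'=S\setminus v$. If $a$ is one of them and $\omega$ is the variable on the edge $av$, we claim that
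\begin{equation}
\sum_\omega w_a^{S'}(\tau_a,\omega)^2\le\lambda^2\,w_a^S(\tau_a)^2 .
\label{pyth}
\end{equation}
For $\tau_a\ne0$ this follows from $\sum_\omega n_a^{S'}(\tau_a,\omega)^2=n_a^S(\tau_a)^2$ and $x_a^{S'}\le x_a^S$. For $\tau_a=0$ put $x=x_a^{S'}$. The left side is then at most
\[
1+\frac{A^2(\chi-x^2)}{(1-Bx)^2}\le1+\frac{\chi A^2}{1-\chi B^2}=\lambda^2,
\]
where the inequality is equivalent to $(x-B\chi)^2\ge0$. The weights of the other vertices of $S'$ are unchanged by the removal of $v$.

Now $Z_S(\tau)=\sum_{\bm\omega}t_v(\tau_v,{\bm\omega})Z_{S'}(\tau,{\bm\omega})$, where ${\bm\omega}$ runs over the values of the $j$ edges from $v$ to $S'$. Take $\tau=0$ and apply Cauchy--Schwarz to the terms with ${\bm\omega}\ne0$. The induction hypothesis and Eq.~(\ref{pyth}) give
\begin{equation}
|Z_S(0)|\ge\big(1-x_v^S\sqrt{\lambda^{2j}-1}\big)|Z_{S'}(0)|,
\label{low}
\end{equation}
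which is positive by Eq.~(\ref{ids}). For $\tau\ne0$ choose $v$ with $\tau_v\ne0$, so that $j\le\Delta-1$. Cauchy--Schwarz over all ${\bm\omega}$ gives
\[
|Z_S(\tau)|\le A\,n_v^S(\tau_v)\,|Z_{S'}(0)|\prod_{a\in S'}w_a^S(\tau_a),
\]
and Eq.~(\ref{low}) gives $|Z_{S'}(0)|\le|Z_S(0)|/(1-Bx_v^S)$. This proves Eq.~(\ref{ind}).

For the converse let $\chi>p/(1-p)$. We build trees with binary variables and one dangling edge, whose contractions are proportional to $(1,y_k)$. The first is a single vertex with $y_0=0$. Let $m=(1,y_k)^{\otimes(\Delta-1)}$, $\Omega=(1,0)^{\otimes(\Delta-1)}$ and $B_k=\|m-\Omega\|$. Join $\Delta-1$ copies of the $k$th tree to a new vertex. If $\chi B_k^2\ge1$, give it the factor $\Omega-(m-\Omega)/B_k^2$. Its strength is at most $\chi$ and the contraction vanishes, so we stop. Otherwise give it one more edge and the factor
\[
t(0,\cdot)=\Omega-\chi(m-\Omega),\quad t(1,\cdot)=\sqrt{\chi(1-\chi B_k^2)}\,\frac{m}{\|m\|},
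\]
of strength $\chi$. Then $y_{k+1}^2=\chi\|m\|^2/(1-\chi B_k^2)$, and $s_k=1/(1+y_k^2)$ satisfies
\[
s_0=1,\qquad s_{k+1}=1-\frac{\chi}{1+\chi}\,s_k^{1-\Delta}.
\]
If the construction never stopped, $s_k$ would decrease to a positive fixed point $s$. This is impossible, because $s^{\Delta-1}(1-s)\le p<\chi/(1+\chi)$. So some tree has $Z=0$. Replace each of its edges by two parallel edges, and let the factors vanish unless the two carry the same value. The strengths and $Z$ are unchanged, and the BP condition now holds. This completes (a).

\section{Loop Sums at Large Girth}
\label{sec:girth}

We prove Eq.~(\ref{WA}) by an entropy argument. We may assume $W_n>0$. Choose $C$ at random with probability proportional to its term in Eq.~(\ref{Wn}). Writing $\Ent$ for entropy, we have
\begin{equation}
\ln W_n=\Ent(C)+\tfrac12\,\E\sum_{a\in C}\ln\mu_a(C_a).
\label{gibbs}
\end{equation}
We therefore need a description of $C$ that spends only about half of the information in each $C_a$. We first describe a sparse tree in $C$ and then a collection of random walks on $C$. A walk learns about $C_a$ both when it enters $a$ and when it leaves, and only the exit has to be paid for. The walks play a role similar to that of the interlacements in \cite{Hutch}.

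\begin{lemma}
\label{lem:half}
Let $P$ be a random subset of a set of size $\Delta$, with $d=|P|\ge2$. Given $P$, let $(e_i,e_i')$, $i\ge1$, be independent uniform ordered pairs of distinct elements of $P$. Let $\Pi_i$ list the pairs before the $i$th. Then
\[
\sum_{i\ge1}I(P;e_i'\,|\,e_i,\Pi_i)\le\tfrac12\Ent(P)+\tfrac12\ln(\Delta-1).
\]
\end{lemma}

\emph{Proof.} Call the $i$th term $I'_i$ and put $I_i=I(P;e_i|\Pi_i)$. The chain rule gives $\sum(I_i+I'_i)\le\Ent(P)$. By symmetry $I_i=I(P;e'_i|\Pi_i)$. Expanding $I(e_i';P,e_i|\Pi_i)$ in the two possible orders therefore gives
\[
I'_i-I_i=\E\ln\frac d{d-1}-I(e_i;e_i'|\Pi_i).
\]
For any function $\varphi\ge0$ of two variables, their mutual information is at least $\E\ln\varphi-\ln\E_\otimes\varphi$, where $\E_\otimes$ uses the product of the marginals. For $i=1$ let $\varphi$ be the indicator of $e\ne e'$. This gives $I(e_1;e_1')\ge\ln\frac{\Delta}{\Delta-1}$.

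For $i\ge2$ condition on $\Pi_i$, and let $O$ be the set of the $k\ge2$ elements seen so far. Let $\varphi$ equal $0$ on equal elements of $O$, $k/(k-1)$ on distinct elements of $O$, and $1$ elsewhere. Both marginals are constant on $O$, so $\E_\otimes\varphi=1$. Since $k\le d$, we get
\[
I'_i-I_i\le\E\Big[{\bf 1}\{\mbox{pair $i$ has a new element}\}\ln\frac d{d-1}\Big].
\]
At most $d-1$ pairs, including the first, have a new element. Also $(d-1)\ln\frac d{d-1}$ increases with $d$. Hence
\[
\sum_i(I'_i-I_i)\le(\Delta-2)\ln\frac{\Delta}{\Delta-1}\le\frac{\Delta-2}{\Delta-1}\le\ln(\Delta-1).
\]
Adding the two sums proves the lemma. \hfill$\square$

Call a vertex of $C$ branching if its degree in $C$ is at least three.

\begin{lemma}
\label{lem:tree}
Let $\ell\ge1$, $R=2^{\ell+1}<g$ and $\alpha=(4\ell+1)2^{1-\ell}$. Every connected generalized loop $C\ni o$ with $n$ vertices contains a tree $K\ni o$ with the following two properties. Each vertex of $C$ is within distance $R$ of $K$. Apart from at most $\alpha n$ special vertices, including $o$, each vertex of $K$ has degree two in both $K$ and $C$.
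\end{lemma}

\emph{Proof.} For $u\in C$ consider the paths in $C$ from $u$ that have at most $2^\ell$ vertices, at most $\ell$ of them branching. By the girth condition their endpoints are distinct. Let $B(u)$ be the set of these endpoints. If one of the paths has $2^\ell$ vertices, then $|B(u)|\ge2^\ell$. Otherwise each of them with fewer than $\ell$ branching vertices can be prolonged in every non-backtracking way, and at least $2^{\ell-1}$ of them end at their $\ell$th branching vertex. In both cases $|B(u)|\ge2^{\ell-1}$.

Take a maximal disjoint family $B(u_1),\dots,B(u_s)$ with $u_1=o$. Then $s\le2^{1-\ell}n$. By maximality, every vertex can be assigned a center $u_i$, joined to it by a walk with at most $R$ vertices, at most $2\ell$ of them branching. Each center is assigned to itself. The centers of two adjacent vertices are joined by a walk with at most $4\ell$ branching vertices. Since $C$ is connected, $s-1$ such walks connect all the centers. Let $K$ be a minimal subtree of their union that contains the centers. Its leaves are centers. Declare its centers and its branching vertices special; there are at most $(4\ell+1)s$ of them. \hfill$\square$

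Take $\ell$ with $\alpha<1$ and fix one such tree for each $C$. Let ${\cal K}$ consist of $K$, its special vertices, and the sets $C_a$ for $a\in K$. Fix $\gamma>0$. Given $C$, let $\Gamma$ be a list of $N=\lceil\gamma n\rceil$ independent non-backtracking random walks on $C$. Each starts at a uniform directed edge and has $g-1$ edges, so it repeats no vertex. The uniform law on directed edges is stationary for these walks. Since ${\cal K}$ is a function of $C$,
\begin{equation}
\Ent(C)=\Ent({\cal K})+I(C;\Gamma|{\cal K})+\Ent(C|{\cal K},\Gamma).
\label{three}
\end{equation}
We bound the three terms in turn. Put $L_a=\frac12\ln[(\Delta-1)/\mu_a(C_a)]\ge0$.

\emph{The tree.} Generate a candidate for ${\cal K}$ outward from $o$. Declare each vertex special with probability $\alpha$, and in that case give probability $3^{-\Delta}$ to each choice of the edge sets $K_a\subset C_a$. At a nonspecial vertex entered through $e$, choose the exit $e'$ with probability $[\mu_a(\{e,e'\})/(\Delta-1)]^{1/2}$. These numbers sum to at most one by Cauchy--Schwarz. Entropy is at most the cross-entropy with respect to any subprobability, so
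\begin{equation}
\Ent({\cal K})\le n\alpha\ln\frac{3^\Delta}{\alpha}+n\ln\frac1{1-\alpha}
+\E\!\!\sum_{\substack{a\in K\\ \text{nonspecial}}}\!\!L_a .
\label{t1}
\end{equation}

\emph{The walks.} For every conditional law $Q$,
\[
I(C;\Gamma|{\cal K})\le\E\ln\frac{\Pr(\Gamma|C)}{Q(\Gamma|{\cal K})}.
\]
We let $Q$ generate the walks one after another, step by step. The first edge of a walk is uniform among the directed edges of $C_0$ whose tail is within distance $R$ of $K$. There are at most $n\Delta^{R+2}$ of them, so each start contributes at most $(R+2)\ln\Delta$. At a vertex of $K$ the true transition rule is known, and using it contributes zero. For $a\notin K$, let $\nu_a$ be the law of $C_a$ conditioned only on the event $a\in C\setminus K$. Here $Q$ draws the exit from its conditional law in the experiment of Lemma \ref{lem:half} with $P\sim\nu_a$, given the entrance and the earlier passages through $a$.

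Condition on $C$, and let $a\in C\setminus K$. Each walk passes through $a$ at most once. If it does, then by stationarity its entrance and exit form a uniform ordered pair of distinct edges of $C_a$. The passages through $a$ are thus the sequence of Lemma \ref{lem:half}, stopped at an independent time. Given $C$, the expected contribution of the $i$th passage is an average of Kullback--Leibler divergences, hence nonnegative, and it depends only on $C_a$. We may therefore bound the total by that of the unstopped sequence. Its average over $\nu_a$ is the sum in Lemma \ref{lem:half}. Since $\Ent(\nu_a)\le-\sum_P\nu_a(P)\ln\mu_a(P)$, we conclude that
\begin{equation}
I(C;\Gamma|{\cal K})\le N(R+2)\ln\Delta+\E\sum_{a\in C\setminus K}L_a .
\label{t2}
\end{equation}

\emph{The missed edges.} The loop has at most $\Delta n/2$ edges. By stationarity, a given one is missed by all the walks with probability at most $\xi=e^{-2\gamma(g-1)/\Delta}$. Explore $C$ from $o$ by a fixed rule, and record at each vertex $\Delta$ bits that mark its missed edges. These $\Delta n$ bits and $\Gamma$ determine $C$, and the expected fraction of ones is at most $\xi$. With $h$ the binary entropy function and $\xi\le1/2$,
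\begin{equation}
\Ent(C|{\cal K},\Gamma)\le\Delta n\,h(\xi).
\label{t3}
\end{equation}

Combining Eqs.~(\ref{gibbs})--(\ref{t3}) and using $n\ge g$, we find
\begin{align*}
\frac{\ln W_n}{n}\le{}&\tfrac12\ln(\Delta-1)+\alpha\ln\frac{3^\Delta}\alpha+\ln\frac1{1-\alpha}\\
&+(\gamma+1/g)(R+2)\ln\Delta+\Delta h(\xi).
\end{align*}
Choose $\ell$ large, then $\gamma$ small, and then $g$ large. This proves Eq.~(\ref{WA}).

\section{Loop Sums at Large Degree}
\label{sec:degree}

We turn to Eq.~(\ref{WB}), where short cycles are allowed. Order ${\cal V}$ once and for all. List the vertices of $C$ by starting at $o$ and always taking the least unlisted vertex that is adjacent in $C$ to a listed one. Let $F_a$ be the set of edges of $C_0$ from $a$ to earlier vertices in this list. Call a collection $(P_a)_{a\in U}$ of nonempty edge sets \emph{compatible} with $C$ if $U$ is the vertex set of $C$ and $P_a\cap F_a=C_a\cap F_a$ for all $a$.

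A collection is compatible with at most one $C$. Indeed, an edge from an unlisted $a\in U$ to a listed vertex lies in $C$ exactly when it lies in $P_a$. So the list and the edges can be reconstructed step by step.

Let $\omega(P)>0$ be any weights, and let $M_a$ be the sum of $\omega(P)\mu_a(P)$ over the $P$ with $P\cap F_a=C_a\cap F_a$. Loops whose term in Eq.~(\ref{Wn}) is zero are omitted from now on. We have
\[
\sum_C\prod_{a\in C}\frac{\omega(C_a)\mu_a(C_a)}{M_a}\le1,
\]
because each product is the probability that a sequential sampler produces $C$: the next vertex $a$, the set $F_a$ and the set $C_a\cap F_a$ are all determined by the earlier choices. Let $W({\cal C})$ be the part of $W_n$ coming from a class ${\cal C}$ of loops. Applying Cauchy--Schwarz and expanding $\prod M_a$, we get
\begin{equation}
W({\cal C})^2\le\max_{C\in{\cal C}}\prod_{a\in C}\frac1{\omega(C_a)}\cdot
\sum_{U,(P_a)}\prod_{a\in U}\omega(P_a)\mu_a(P_a),
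\label{CS}
\end{equation}
where the sum is over collections compatible with a member of ${\cal C}$. In particular, $\omega=1$ gives
\begin{equation}
W({\cal C})^2\le\#\{\mbox{vertex sets of members of }{\cal C}\}.
\label{CS1}
\end{equation}
We count vertex sets through spanning trees rooted at $o$. There are at most $4^n$ plane trees with $n$ vertices, and each has at most $\Delta^{n-1}$ rooted embeddings in $C_0$.

A \emph{cherry} is a two-edge path in $C$ whose middle vertex is listed after both ends. Choose $0<\beta\le1/4$ with $h(2\beta)\le\eta$, then $0<\delta\le\beta/6$ with $4e^3\delta^{\beta/2}\le1$, and assume $\Delta^{\delta/2}\ge8e$. Put $j=\lceil\delta n\rceil$ and $d_a=|C_a|$. We cover the loops by four classes.

(i) \emph{Loops with $\prod d_a>\Delta^{j/2}$.} In a uniformly random ordering of the vertices of $C$, the number $d_a^-$ of earlier neighbors of $a$ is uniform on $\{0,\dots,d_a\}$. Hence $\E\ln(1+d_a^-)\ge\ln(d_a/e)$, cf.\ \cite{KS}. For a fixed ordering, letting each vertex select at most one earlier neighbor produces $\prod(1+d_a^-)$ distinct forests. Every forest lies in a spanning tree, and a tree contains at most $2^n$ forests. So $C$ has at least $(2e)^{-n}\prod d_a$ spanning trees. By Eq.~(\ref{CS1}),
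\[
W^2\le(8e)^n\Delta^{n-1-j/2}\le\Delta^{n-1}.
\]

(ii) \emph{Loops with $\prod d_a\le\Delta^{j/2}$ and $j$ vertex-disjoint cherries.} Use Eq.~(\ref{CS}) with $\omega(P)=1/|P|$. Extend the cherries to a spanning tree. In each cherry at least one edge leads from the middle vertex $a$ to a child; mark one such edge. It lies in $P_a$ for every compatible collection. There are at most $8^n$ marked plane trees. For each of them, sum over the embeddings and the sets $P_a$ from the root outward. An unmarked child has at most $\Delta$ positions. A marked child of $a$ has at most $|P_a|$, which is canceled by $\omega(P_a)$. Therefore
\[
W^2\le\Delta^{j/2}\,8^n\Delta^{n-1-j}\le\Delta^{n-1}.
\]

In each remaining loop, a maximal family of disjoint cherries covers a set $Y$ of fewer than $3\delta n$ vertices. The graph $C-Y$ is a forest, since the last listed vertex of any cycle is the middle of a cherry on that cycle. Let $S$ be the set of vertices of $C-Y$ that are adjacent to $Y$ in $C$.

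(iii) \emph{Remaining loops with $|S|\le\beta n$.} Extend $C-Y$ to a spanning tree. Vertices outside $S\cup Y$ keep degree at least two, so the tree has at most $2\beta n$ leaves. The number of plane trees with $n$ vertices and $k$ leaves is the Narayana number $\frac1{n-1}\binom{n-1}{k}\binom{n-1}{k-1}$. Its sum over $k\le2\beta n$ is at most $e^{2h(2\beta)n}$. By Eq.~(\ref{CS1}), $W^2\le e^{2\eta n}\Delta^{n-1}$.

(iv) \emph{Remaining loops with $|S|>\beta n$.} Join each vertex of $S$ to one neighbor in $Y$ and extend this forest to a spanning tree. Let $k_a$ be the number of children of $a$. Then $\sum_{a\in Y}k_a\ge|S|-|Y|\ge\beta n/2$. Since $k!\ge\delta^{-k}e^{-1/\delta}$, we have $\prod k_a!\ge\delta^{-\beta n/2}e^{-3n}$. If children are arranged in the order of ${\cal V}$, a plane tree has at most $\prod\binom{\Delta}{k_a}\le\Delta^{n-1}/\prod k_a!$ embeddings. By Eq.~(\ref{CS1}),
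\[
W^2\le(4e^3\delta^{\beta/2})^n\Delta^{n-1}\le\Delta^{n-1}.
\]

Adding the square roots of the four bounds proves Eq.~(\ref{WB}).

\section{Models Beyond the Threshold}
\label{sec:beyond}

The examples use trees that amplify a weak signal. The signal comes from a \emph{cap}, which is a cycle of length $g$ with one dangling edge. All variables are binary.

We first prove the strict inequality in Theorem \ref{th:main}(b). Give each vertex of a cap a single nonzero excited entry, $t(1,\dots,1)=\sqrt\chi$. The cap contracts to $(1,y_0)$ with $y_0=\chi^{g/2}$. Build trees on these caps as in Section \ref{sec:any}, now with the factors
\[
t(0,\cdot)=\Omega,\qquad t(1,\cdot)=\sqrt\chi\,(m-\Omega)/B_k .
\]
They satisfy the BP condition, have strength $\chi$, and give
\[
y_{k+1}^2=\chi\big[(1+y_k^2)^{\Delta-1}-1\big].
\]
At $\chi=1/(\Delta-1)$ this sequence increases and the recursion has no positive fixed point. Hence $y_ky_0>1$ for some $k$, and this persists at a slightly smaller $\chi$. Close the tree with one more cap, in which one excited entry is multiplied by $-1/(y_ky_0)$. Then $\Xi(1)=0$ at a strength below $1/(\Delta-1)$. Theorem \ref{th:main} is proved.

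For Theorem \ref{th:hard} we prescribe the beliefs directly. Any positive distributions $b_a$ with consistent edge marginals $b_e$ form a BP fixed point of a positive model with $Z_0=1$. To see this, orient the edges and let $f_a$ be $b_a$ divided by the $b_e$ of the incoming edges. In terms of $T_a=b_a/\prod b_e$,
\[
\Xi(z)=\E\prod_a\big[1+z(T_a-1)\big].
\]
Call an edge with $b_e(1)=\pi\in(0,1)$ a $\pi$-edge, and put $d=\Delta-1$.

An \emph{amplifier} is a vertex with an output $x_0$ and inputs $x_1,\dots,x_d$, all on $\pi$-edges. Let $T^{\rm eq}$ correspond to the belief in which all variables are equal. Let $T^{\rm cp}$ correspond to independent inputs, with the output copying one of them at random:
\[
T^{\rm cp}=1+\frac1d\sum_{i=1}^d\frac{(x_0-\pi)(x_i-\pi)}{\pi(1-\pi)} .
\]
The $d$ summands are orthonormal, so $T^{\rm cp}$ has strength $1/d$. For $0<y<1$ the amplifier is given by the positive function
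\[
T=1-y+y\big[(1-\delta)T^{\rm cp}+\delta T^{\rm eq}\big].
\]
Given $\pi$, choose $\delta>0$ so small that its strength is below $\chi_0$ for every such $y$.

On the cycle of a cap we now use uniform signs $s,s'=\pm1$, and the dangling edge is a $\pi$-edge with variable $x$. Fix $0<\kappa<1$ with $\kappa^2\le\chi_0$. Put $T=1+\kappa ss'$ at the vertices of degree two and $T=1+u\kappa ss'(x-\pi)$ at the remaining vertex, where $u\in\{0,\pm1\}$. The cap contracts to $1+u\kappa^gz^g(x-\pi)$.

Let $F_k(x)=D_k+N_k\cdot(x-\pi)$ be the contraction of the complete $d$-ary tree of amplifiers of height $k$, with caps having $u=1$ at its leaves. Then
\begin{equation}
F_{k+1}=(1-yz)D_k^d+yz\big[(1-\delta)D_k^{d-1}F_k+\delta F_k^d\big].
\label{rec}
\end{equation}
As polynomials in $z$, $D_k(0)=1$ and the lowest term of $N_k$ is $\kappa^g\theta^kz^{g+k}$, where $\theta=y(1-\delta+\delta d)$. Take $y$ so close to one that $\theta>1$.

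Closing the tree with a cap gives $\Xi=D_k(1+u\psi_k)$, where
\[
\psi_k=\pi(1-\pi)\kappa^gz^gN_k/D_k .
\]
We use a normal family argument, as in \cite{PR19}. Suppose that none of these polynomials $\Xi$ vanishes in $|z|<1$. Then the $\psi_k$ are holomorphic there, omit the values $\pm1$, and vanish at the origin. By Montel's theorem they are uniformly bounded on a circle of radius between $1/\theta$ and $1$. But the coefficient of $z^{2g+k}$ in $\psi_k$ is $\pi(1-\pi)\kappa^{2g}\theta^k$, which contradicts Cauchy's estimate for large $k$. So some $\Xi$ has a zero in $|z|<1$, and its series $\sum c_k$ diverges.

It remains to prove hardness. Set $z=1$. At $y=1$, Eq.~(\ref{rec}) multiplies the ratio $F_k(1)/F_k(0)$ by a continuous function of that ratio, which exceeds one on $(1,\infty)$. The ratio starts above one and therefore tends to infinity. Taking $k$ large and then $y$ close to one, we obtain a finite tree that forces $x=1$ on a $\pi$-edge to any desired accuracy. This works for every $\pi$.

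Next take a vertex with a $\pi$-edge $x$ and two edges $s,s'$ with arbitrary positive beliefs $b,b'$. For any positive distribution $\nu$ set
\[
T(1,s,s')=\frac{\nu(s,s')}{b(s)b'(s')},\quad
T(0,s,s')=\frac{1-\pi T(1,s,s')}{1-\pi}.
\]
The marginals are correct. For small $\pi$ this function is positive and has strength $O(\pi)$. Once $x=1$ is forced, the vertex acts as an arbitrary positive $2\times2$ matrix, up to a known scalar and an arbitrarily small relative error. The same is true of a path of $g$ such vertices, if all their matrices but one are nearly diagonal.

Let a cubic graph with $n$ vertices and independence number $\iota\ge n/4$ be given, and let $\Lambda$ be a large constant. At each vertex put three $\Lambda^{-4}$-edges and $T=1+\Lambda^{-3}(T^{\rm eq}-1)$. The strength is at most $2\Lambda^{-2}\le\chi_0$. Within a factor of two, $T$ equals $\Lambda^5$ at $(1,1,1)$ and $1$ elsewhere. Replace each edge by a path as above. Choose it so that, with the beliefs of its two end edges included, it gives weight $\Lambda^{-5}$ to $(1,1)$ and weight $1$ to the other pairs, up to a known scalar and a factor of two. All parameters can be rational and independent of $n$. The resulting model has size $O(n)$ and belongs to the class in Theorem \ref{th:hard}.

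For an assignment of the $3n$ end edges, let $n_1$ count the vertices that see $(1,1,1)$ and $n_2$ the paths that see $(1,1)$. The maximum of $n_1-n_2$ is $\iota$: an independent set attains it, and deleting one endpoint of each path that sees $(1,1)$ makes the counted vertices independent. After the known scalars are removed,
\[
\ln Z=5\iota\ln\Lambda+O(n),
\]
with an absolute implied constant. An approximation of $Z$ within a factor of two thus gives $\iota$ within a factor $1+O(1/\ln\Lambda)$. There is a constant greater than one within which the independence number of cubic graphs is NP-hard to approximate \cite{AK}. Taking $\Lambda$ large proves Theorem \ref{th:hard}.

\section{Accuracy of the Bethe Free Energy}
\label{sec:free}

Let $0<\chi<\chi_*(\Delta,g)$ and $\rho=(\chi_*/\chi)^{1/2}$. By Eq.~(\ref{disc}), $\Xi$ has at most $|{\cal V}|$ zeros $z_i$, all with $|z_i|\ge\rho$. Since $c_k=-\sum_iz_i^{-k}/k$,
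\begin{equation}
\Big|\ln\frac Z{Z_0}-\sum_{k<m}c_k\Big|\le\frac{|{\cal V}|\,\rho^{-m}}{m(1-1/\rho)} .
\label{err}
\end{equation}
At $m=g$ the sum is empty. So the Bethe free energy per vertex is accurate up to an error that is exponentially small in the girth.

The corrections can be computed locally, following \cite{WGI,Bar16,PR17}. Let $\Xi_S(z)$ retain only the loops inside $S$. If each vertex is given its own variable $z_a$, then
\[
\sum_{S\subset U}(-1)^{|U\setminus S|}\ln\Xi_S
\]
collects the monomials of $\ln\Xi$ whose support is $U$. It vanishes for disconnected $U$, because each $\Xi_S$ then factorizes. Hence $c_k$ involves only connected sets of at most $k$ vertices, and on a simple graph it takes $|{\cal V}|q^{O(\Delta k)}$ arithmetic operations. Fix $q$, $\Delta$ and a strength below $\chi_*$. Given the BP gauge, Eq.~(\ref{err}) with $m=O(\ln(|{\cal V}|/\varepsilon))$ then yields $Z$ with relative error $\varepsilon$ in a number of operations polynomial in $|{\cal V}|/\varepsilon$.

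Equations (\ref{disc}) and (\ref{err}) also hold for continuous alphabets with separable $L^2(b_e)$, with the strength defined by Eq.~(\ref{chi2}). Keeping only the first $q$ basis functions on each edge preserves the BP condition and does not increase the strength. The weights $r(C)$ converge as $q\to\infty$ by the Frobenius bound, and Hurwitz's theorem carries Eq.~(\ref{disc}) to the limit.

\section{Discussions and Conclusions}
\label{sec:con}

One local quantity, the divergence (\ref{chi2}), controls the loop series for every alphabet, and no BP equations need to be solved above the first level of the tower. In an arbitrary gauge, or with parallel edges, the threshold is exactly $p/(1-p)$, which is about $1/(e\Delta)$. In a BP gauge on a simple graph it rises to $1/(\Delta-1)$ in the limit of large girth or large degree. This limit is not attained at any finite $\Delta$ and $g$. It is also the point beyond which no efficient approximation of $Z$ exists unless P${}={}$NP.

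Three questions remain. (1) We have not determined $\chi_*(\Delta,g)$ at finite $\Delta$ and $g\ge3$, and our proofs give only a slow approach to the limit. Is the gap exponentially small in $g$? (2) The examples of Section \ref{sec:beyond} depend on bridges. Does the sum over $2$-connected loops converge up to a strength that is independent of $\Delta$? (3) The algorithm of Section \ref{sec:free} takes the BP gauge as an input. Can a gauge of strength below $\chi_*$ be found efficiently whenever one exists?

\end{document}
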